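\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
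\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Random towers under moment conditions]{Limit theorems for random non-uniformly expanding maps under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain quenched Berry-Esseen and local central limit theorems on random Young towers from moment conditions which are averaged over the environment. For i.i.d. maps, a third moment of the return time gives the rate $n^{-1/2}$, a moment of order $p\in(2,3)$ gives the rate $n^{1-p/2}$, and a second moment gives the central limit theorem and, for aperiodic observables, its local version. These exponents are sharp. The results extend to ergodic driving systems under one more moment condition, which cannot be omitted. They apply to random intermittent maps, even when some of the maps have infinite invariant measure. The proofs use regeneration and Lindeberg's method instead of a spectral gap.
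\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
For a single map modeled by a Young tower \cite{Y2}, the return time $R$ plays the role of the summands in the classical theory of independent random variables. Gou\"ezel \cite{GO} proved a local central limit theorem (LCLT) for such maps under polynomial tails, together with rates in the central limit theorem (CLT) which reach $n^{-1/2}$ when $R$ has a third moment. Corresponding rates for homogeneous regenerative processes are due to Bolthausen \cite{Bol} and Guo and Peterson \cite{GP}.

In a random dynamical system one composes maps $f_{\sig^{n-1}\om}\circ\cdots\circ f_\om$ along an orbit of a probability preserving transformation $\sig$, and a quenched limit theorem is one which holds for almost every fixed $\om$. For uniformly expanding maps, quenched Berry-Esseen and local theorems can be found in \cite{HK, DFGTV, DH}. Random towers were introduced in \cite{BBM}, and their mixing rates were studied further in \cite{BBR, ABRV}. The starting point of this paper is the work of Hafouta \cite{Haf}, who proved a quenched Berry-Esseen theorem and an LCLT on i.i.d. random towers. He assumed exponential tails which are uniform in $\om$, and a ``lower randomness'' condition on the sizes of the atoms. For the LCLT he also assumed decay of the characteristic functions away from the origin, which he verified under continuity conditions near a fixed point of $\sig$.

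For polynomial tails, the results known to us are of a different kind. Su \cite{Su} proved an almost sure invariance principle. Liu, Saussol, Vaienti and Wang \cite{LSVW} obtained Wasserstein rates, slower than $n^{-1/4}$, in the invariance principle on towers with tails $n^{-a}$, $a>5$. For random and sequential Liverani-Saussol-Vaienti (LSV) maps see also \cite{DHL, FW}. Closest to a Berry-Esseen theorem is the work of Hafouta and Lepp\"anen \cite{HL}. They obtain the rate $n^{-1/2}$ in the Wasserstein metric $\mathcal W_2$ for sequences of LSV maps with parameters below $1/4$, and close to optimal rates in that metric for random LSV maps. By itself, such a bound yields only $n^{-1/3}$ for the distance between distribution functions.

We show that the moment conditions of the deterministic theory suffice, and that they are needed only on average. For an aperiodic i.i.d. tower, the condition
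\[
\iint R_\om^3\,dm_\om\,d\bbP(\om)<\infty
\]
implies the quenched Berry-Esseen bound $O(n^{-1/2})$ whenever the asymptotic variance is positive. No uniform bound on the tails or on the mass of the tower is needed, and neither is lower randomness. With a second moment we get the CLT, and the LCLT under the usual cohomological aperiodicity condition. For i.i.d. LSV maps with bounded parameters, the rate $n^{-1/2}$ holds as soon as parameters below $1/3$ have positive probability. We treat expanding towers only. The exponential large deviations estimates of \cite{Haf} have no counterpart here, since they already fail for a single map with polynomial tails \cite{MN}.

The proof combines several known ideas. We cut orbits into words by a form of Nummelin splitting \cite{Num}. In dynamics such decompositions are due to Zweim\"uller \cite{Zw} and Korepanov \cite{Kor}; see \cite{KL} for a nonstationary version. We then apply Lindeberg's method word by word, with exact conditional means and variances, in the spirit of \cite{Bol2}. Decay of characteristic functions comes from cancellations between pairs of inverse branches, as in Dolgopyat's method \cite{Dol}; compare also \cite{DS, DH}. The main additional ingredient is Proposition \ref{GapProp}, which transfers moments from return times to coupling times without loss, in every fixed environment.

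Section \ref{Sec2} contains the setup and the main results. Section \ref{SecApp} treats intermittent maps and the optimality of the assumptions. In Section \ref{Sec4} we construct the regeneration scheme and prove the main estimates, and in Section \ref{Sec5} we derive the limit theorems.

\section{Preliminaries and main results}\label{Sec2}
\subsection{Random Young towers}
Let $(\Om,\cF,\bbP,\sig)$ be an invertible ergodic probability preserving system. For each $\om$ we are given a probability space $(Y_\om,m_\om)$, a countable partition $\{\Lambda_{\om,i}\}$ of $Y_\om$ into atoms of positive measure, and a function $R_\om:Y_\om\to\bbN$ which equals a constant $R_{\om,i}$ on $\Lambda_{\om,i}$. A return map $T_\om$ sends each $\Lambda_{\om,i}$ bijectively onto $Y_{\sig^{R_{\om,i}}\om}$, with a positive Jacobian $JT_\om$. The tower and the tower map $F_\om:\Del_\om\to\Del_{\sig\om}$ are
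\begin{gather*}
\Del_\om=\{(x,\ell):\ \ell\geq0,\ x\in Y_{\sig^{-\ell}\om},\ R_{\sig^{-\ell}\om}(x)>\ell\},\\
F_\om(x,\ell)=\begin{cases}(x,\ell+1)&\text{if }R_{\sig^{-\ell}\om}(x)>\ell+1,\\ (T_{\sig^{-\ell}\om}x,0)&\text{otherwise.}\end{cases}
\end{gather*}
We identify $Y_\om$ with the floor $\ell=0$ and write $F_\om^n=F_{\sig^{n-1}\om}\circ\cdots\circ F_\om$. The $\ell$-th floor inherits its atoms and its measure from $Y_{\sig^{-\ell}\om}$, which defines a measure $\mathbf m_\om$ on $\Del_\om$. We denote the time until the next return, and the mass of the floors $\ell\geq s$, by
\[
r_\om(x,\ell)=R_{\sig^{-\ell}\om}(x)-\ell,\qquad D_s(\om)=\sum_{\ell\geq s}m_{\sig^{-\ell}\om}(R_{\sig^{-\ell}\om}>\ell).
\]
All these data, including the inverse branches, are assumed jointly measurable in $(\om,x)$, and we assume that a point $x_\om\in Y_\om$ can be chosen measurably.

For $x,y\in Y_\om$ let $s(x,y)=0$ if $x,y$ lie in different atoms, and $s(x,y)=1+s(T_\om x,T_\om y)$ otherwise. We assume that $s(x,y)<\infty$ for $x\ne y$. Fix $\be\in(0,1)$ and use the metric $d=\be^{s}$ on every floor. We assume that there is $A_1>0$ such that, for $x,y$ in the same atom,
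\begin{equation}\label{Dist}
|\log JT_\om(x)-\log JT_\om(y)|\leq A_1d(T_\om x,T_\om y).
\end{equation}
The observable is a measurable family $\vf_\om:\Del_\om\to\bbR$ such that, for some $A_2>0$,
\begin{equation}\label{Obs}
|\vf_\om|\leq A_2,\qquad|\vf_\om(x,\ell)-\vf_\om(y,\ell)|\leq A_2d(x,y).
\end{equation}
We set $S_n^\om\vf=\sum_{j=0}^{n-1}\vf_{\sig^j\om}\circ F_\om^j$. Our separation time counts returns, while the one in \cite{Haf} counts iterates of $F$. Thus \eqref{Dist} and \eqref{Obs} are weaker than the corresponding conditions there.

Fix any $K_0\geq A_1/(1-\be)$. A probability measure $\ka$ on $\Del_\om$ is \emph{regular} if it has a bounded density with respect to $\mathbf m_\om$ which, on each atom, either vanishes or has a $K_0$-Lipschitz logarithm. Examples are $m_\om$ and, when the tower has finite mass, $\mathbf m_\om/\mathbf m_\om(\Del_\om)$.

\subsection{Limit theorems: main results}
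\subsubsection{Main assumptions}
The first assumption is in force throughout the paper.
\begin{assumption}[Aperiodicity]\label{AssAp}
There are $t_1,\dots,t_{N_0}\in\bbN$ with greatest common divisor $1$ such that $m_\om(R_\om=t_i)>0$ for all $i$ and $\bbP$-a.e. $\om$.
\end{assumption}
Call a set $\Om_*\subset\Om$ of positive probability \emph{reachable} if there are $N\in\bbN$ and $c_*>0$ such that
\begin{equation}\label{Reach}
m_{\sig^{-k}\om}\{x:F^k_{\sig^{-k}\om}x\in Y_\om\}\geq c_*\quad\text{for a.e. }\om\in\Om_*\text{ and all }k\geq N.
\end{equation}
Let $\rho_0(\om)=\min\{k\geq1:\sig^k\om\in\Om_*\}$ and $\rho=\rho_0\bbI_{\Om_*}$. We write $R\in L^p$ if $\|R\|_p^p:=\iint R_\om^p\,dm_\om d\bbP<\infty$.

\begin{assumption}[Moments of order $p$]\label{AssMom}
$R\in L^p$, and there is a reachable set for which $\rho\in L^p(\bbP)$.
\end{assumption}
In the two standard situations the condition on $\rho$ holds automatically.

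\begin{proposition}\label{VerProp}
Let $p\geq2$ and $R\in L^p$. Then Assumption \ref{AssMom} holds in each of the following cases.

(i) $\sig$ is the shift on a product space $(\Om_0^\bbZ,P_0^\bbZ)$, and for each $k$ the number $m_\om(R_\om=k)$ depends only on $\om_0,\dots,\om_{k-1}$.

(ii) $\mathbf m_\om(\Del_\om)$ is essentially bounded, and the numbers $m_\om(R_\om=t_i)$ are essentially bounded away from $0$. In this case $\Om$ itself is reachable.
\end{proposition}

\begin{remark}
Case (i) covers i.i.d. towers with a fixed reference measure in which $R_\om$ is a stopping time. The conditions in (ii) are among the standing assumptions of \cite{BBR, LSVW}. The uniform mixing estimate and the uniform lower bound on the equivariant densities which are used in \cite{Haf} also give \eqref{Reach} with $\Om_*=\Om$.
\end{remark}

For real $t,z$ put $\|z\|_t=|e^{itz}-1|/|t|$ if $t\neq0$, and $\|z\|_0=|z|$. This is a continuous function of $(t,z)$, and $\|z\|_t\leq|z|$. We say that $\vf$ is \emph{$t$-reducible} if there are measurable real functions $\chi(\om,x)$ and $b(\om)$ such that
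\[
\|\vf_\om(x)-\chi(\sig\om,F_\om x)+\chi(\om,x)-b(\om)\|_t=0
\]
for $\bbP$-a.e. $\om$ and $\mathbf m_\om$-a.e. $x$. For $t=0$ this says that $\vf$ is a coboundary plus a function of $\om$. For $t\neq0$ it says the same modulo $2\pi/t$.

\begin{theorem}\label{CLT}
Let Assumption \ref{AssMom} hold with $p=2$. Then there is a measurable family of regular measures $\mu_\om$ with $(F_\om)_*\mu_\om=\mu_{\sig\om}$. There is a number $\Sig\geq0$ such that, for a.e. $\om$ and every regular $\ka$ on $\Del_\om$,
\[
\lim_{n\to\infty}\frac1n\Var_\ka(S_n^\om\vf)=\Sig^2,
\]
and $(S_n^\om\vf-\ka(S_n^\om\vf))/\sqrt n$ converges in law under $\ka$ to the centered normal law with variance $\Sig^2$. Moreover, $\Sig=0$ if and only if $\vf$ is $0$-reducible.
\end{theorem}

\subsubsection{A Berry-Esseen theorem and a local CLT}
Let
\[
\cD_{\om,n}(\ka)=\sup_{z\in\bbR}\left|\ka\left(\frac{S_n^\om\vf-\ka(S_n^\om\vf)}{\sqrt{\Var_\ka(S_n^\om\vf)}}\leq z\right)-\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-y^2/2}dy\right|.
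\]
We bound this distance by an analogue of the truncated Lyapunov fraction. Put $\Psi(x)=|x|^3/(1+|x|)$ and
\begin{align*}
\cL_{\om,n}(\ka,t)={}&\sum_{k=0}^{n-1}\Big(\int\Psi(tR_{\sig^k\om})\,dm_{\sig^k\om}+\Psi(t\rho(\sig^k\om))\Big)\\
&+\int\Psi(t(r_\om\wedge n))\,d\ka+\Psi(t\rho_0(\om)).
\end{align*}

\begin{theorem}[A Berry-Esseen theorem]\label{BE}
Let Assumption \ref{AssMom} hold with $p=2$, and let $\Sig>0$. There is a constant $C$ such that, for a.e. $\om$, every regular $\ka$ and all $n\geq n_0(\om,\ka)$,
\begin{equation}\label{BEgen}
\cD_{\om,n}(\ka)\leq C\cL_{\om,n}(\ka,n^{-1/2}).
\end{equation}
In particular, for $2<p\leq3$ the following hold for a.e. $\om$ and every regular $\ka$.

(1) If Assumption \ref{AssMom} holds with this $p$, then $\cD_{\om,n}(\ka)=O(n^{1-p/2})$.

(2) Suppose that $\rho\in L^p(\bbP)$, and that $m_\om(R_\om\geq k)\leq B(\om)k^{-p}$ for all $k\geq1$, where $B\in L^1(\bbP)$. Then $\cD_{\om,n}(\ka)=O(n^{1-p/2})$ if $p<3$, and $\cD_{\om,n}(\ka)=O(n^{-1/2}\log n)$ if $p=3$.
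\end{theorem}

\begin{corollary}
In both cases of Proposition \ref{VerProp}, if $R\in L^3$ and $\Sig>0$, then $\cD_{\om,n}(\ka)=O(n^{-1/2})$ for a.e. $\om$ and every regular $\ka$.
\end{corollary}

\begin{theorem}[Local CLT]\label{LLT}
Let Assumption \ref{AssMom} hold with $p=2$. In each of the following cases $\Sig>0$, and the conclusion holds for a.e. $\om$ and every regular $\ka$, with $a_n=\ka(S_n^\om\vf)$.

(1) (Aperiodic case.) Suppose that $\vf$ is not $t$-reducible for any $t\neq0$. If $g$ is continuous with compact support, or is the indicator of a bounded interval, then
\[
\lim_{n\to\infty}\sup_{z\in\bbR}\left|\sqrt{2\pi n}\,\Sig\int g(S_n^\om\vf-z)\,d\ka-e^{-\frac{(z-a_n)^2}{2n\Sig^2}}\int_\bbR g(y)\,dy\right|=0.
\]

(2) (Lattice case.) Suppose that $\vf$ takes values in $h\bbZ$, $h>0$, and is not $t$-reducible for any $0<|t|\leq\pi/h$. Then
\[
\lim_{n\to\infty}\sup_{z\in h\bbZ}\left|\sqrt{2\pi n}\,\Sig\,\ka(S_n^\om\vf=z)-he^{-\frac{(z-a_n)^2}{2n\Sig^2}}\right|=0.
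\]
\end{theorem}

\begin{remark}\label{RemA3}
If $\Sig>0$, irreducibility can be replaced by the hypothesis used in \cite{Haf}. This hypothesis is that $\sqrt n\,\ka(e^{itS_n^\om\vf})\to0$ uniformly on compact subsets of $\bbR\setminus\{0\}$, or of $[-\pi/h,\pi/h]\setminus\{0\}$ in the lattice case.
\end{remark}

\section{Applications}\label{SecApp}
\subsection{Limit theorems for random intermittent maps}
For $\al>0$ the LSV map \cite{LSV} is given by $f_\al(x)=x(1+(2x)^\al)$ on $[0,\frac12]$ and $f_\al(x)=2x-1$ on $(\frac12,1]$. Let $\al:\Om\to(0,\al_+]$ be measurable, where $\al_+<\infty$, and put $f_\om=f_{\al(\om)}$. Let $\vf_\om:[0,1]\to\bbR$ be a measurable family which is bounded in the $\eta$-H\"older norm, $0<\eta\leq1$.

We use the first return tower over $Y_\om=(\frac12,1]$ with normalized Lebesgue measure $m$. The observable is lifted to the tower by $\pi_\om(x,\ell)=f^\ell_{\sig^{-\ell}\om}x$, and reducibility refers to this lift.

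\begin{theorem}\label{LSVthm}
Let $0<a<\frac12$, and assume one of the following.

(i) $\sig$ is a Bernoulli shift, $\al$ depends only on $\om_0$, and $\bbP(\al\leq a)>0$.

(ii) $\sig$ is ergodic and $\al\leq a$ almost surely.

\noindent Then Theorems \ref{CLT} and \ref{LLT} apply to the sums $\sum_{j<n}\vf_{\sig^j\om}\circ f_\om^j$, both under Lebesgue measure and under the equivariant measures $(\pi_\om)_*\mu_\om$. If $\Sig>0$, then in both cases, almost surely,
\[
\cD_{\om,n}=\begin{cases}O(n^{-1/2})&\text{if }a<1/3,\\ O(n^{-1/2}\log n)&\text{if }a=1/3,\\ O(n^{1-1/(2a)})&\text{if }a>1/3.\end{cases}
\]
\end{theorem}
In (i), parameters $\al\geq1$ are allowed. Annealed limit theorems in that range were obtained in \cite{BQT}.

\begin{proof}
Each set $\{R_\om=k\}$ is an interval which is mapped onto $(\frac12,1]$ with derivative at least $2$, and $m(R_\om=1)=\frac12$. Since no branch contracts, \eqref{Obs} holds with $\be=2^{-\eta}$.

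To check \eqref{Dist}, let $g_\al$ be the inverse of the left branch of $f_\al$. For $y_0\in(\frac12,1]$ put $y_j=g_{\al_j}(y_{j-1})$, $u_j=(2y_j)^{\al_j}$ and $q_j=y_j^{-1}dy_j/dy_0$. The chain rule gives $q_{j-1}-q_j=q_j\al_ju_j/(1+u_j)$. Hence
\[
\Big|\frac{d}{dy_0}\log\frac{dy_k}{dy_0}\Big|=\sum_{j=1}^k\frac{q_j\al_j(1+\al_j)u_j}{1+(1+\al_j)u_j}\leq(1+\al_+)q_0\leq2(1+\al_+),
\]
which implies \eqref{Dist}. Lebesgue measure is the projection of the regular measure $(F_{\sig^{-1}\om})_*m$.

We have $m(R_\om>k)=g_{\al(\sig\om)}\circ\cdots\circ g_{\al(\sig^{k-1}\om)}(\frac12)$. The maps $g_\al$ are increasing, $g_\al(y)\leq y$, and $g_\al\leq g_a$ for $\al\leq a$. The standard estimate $g_a^j(\frac12)\leq C(1+j)^{-1/a}$ (see \cite{LSV}) therefore gives
\[
m(R_\om>k)\leq C(1+n_k(\om))^{-1/a},\qquad n_k(\om)=\#\{0<j<k:\al(\sig^j\om)\leq a\}.
\]
In case (ii), $m(R_\om\geq k)\leq Ck^{-1/a}$, and $\Om$ is reachable by Proposition \ref{VerProp}(ii).

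In case (i), there is $c>0$ with $\bbP(n_k<ck)\leq Ce^{-ck}$. Consequently $B(\om)=\sup_kk^{1/a}m(R_\om\geq k)$ is integrable, and $D_s\leq Cs^{1-1/a}$ outside a set of probability $O(e^{-cs})$. By Lemma \ref{IIDlemma} below, $\rho$ has all moments.

It remains to apply Theorem \ref{BE}(1) with $p=3$ if $a<1/3$, and Theorem \ref{BE}(2) with $p=1/a$ otherwise.
\end{proof}

\subsection{Optimality of the assumptions}
The rate $n^{-1/2}$ cannot be improved for integer valued observables, since then $S_n^\om\vf$ has an atom of mass at least $cn^{-1/2}$. Moments of $R$ of order less than $2$ do not imply the CLT, even for a single map \cite{GO2}. The next result shows that the exponent $1-p/2$ is sharp. In particular, no moment of order less than $3$ implies the rate $n^{-1/2}$.

\begin{proposition}
For $2<p<3$ there are a deterministic tower with $m(R\geq k)=k^{-p}$ and an observable with $\Sig>0$ such that $\cD_n(m)\geq cn^{1-p/2}(\log n)^{-p/2}$ for all large $n$.
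\end{proposition}
\begin{proof}
Let the return map be the shift on i.i.d. pairs $(R_i,\epsilon_i)_{i\geq1}$, where $\epsilon_i$ is a fair sign independent of $R_i$. Let $\vf=\epsilon_1$ on all floors. Then $S_n\vf=\sum\epsilon_iX_i$, where $X_i$ is the time which the $i$-th excursion spends in $[0,n)$. The mean is $0$, and the variance lies between $n$ and $\|R\|_2^2n$. By symmetry, $m(S_n\vf\geq x)\geq\frac14m(\max X_i\geq x)$.

Take $x=\lceil M\sqrt{n\log n}\rceil$, with $M$ so large that the corresponding normal tail is at most $1/n$. For $i\leq n/(4\|R\|_1)$, the events
\[
\{R_i\geq x,\ \max_{j<i}R_j<x,\ R_1+\dots+R_{i-1}\leq n/2\}
\]
are disjoint and have measure at least $x^{-p}(\frac12-nx^{-p})$. For large $n$ each of them implies $X_i\geq x$. Thus $m(S_n\vf\geq x)\geq cnx^{-p}$.
\end{proof}

For a general ergodic $\sig$, the condition on $\rho$ cannot be dropped.

\begin{proposition}
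For each $p<2$ there are a random tower with $R\leq2$, satisfying Assumption \ref{AssAp} and having a reachable set with $\rho\in L^p$, and an observable satisfying \eqref{Obs}, such that $\limsup_n\cD_{\om,n}(m_\om)>0$ almost surely.
\end{proposition}
\begin{proof}
Take $\max(p,1)<a<2$ and i.i.d. integers $\ell_j$ with $\bbP(\ell_j\geq k)=k^{-a}$, $k\geq1$. Let $\sig$ be the suspension of this Bernoulli shift in which time is cut into blocks of lengths $2\ell_j$. Let $Y_\om=[0,1)$ carry two affine branches, with return times $1$ and $2$. The first branch has length $\frac12$ at the first two sites of a block, and length $\ell_j^{-2}$ at the other sites of the $j$-th block. The sites which lie two steps after the start of a block form a reachable set, and $\rho\in L^p$.

Put $\vf_\om(x,\ell)=(-1)^{\ell+k}$, where $k$ is the position of $\om$ in its block. Along an orbit, the values of $\vf$ form a two-state Markov chain which changes sign exactly after excursions of length $1$. The first two steps of each block contract total variation distances by the factor $1/4$. Hence the sum over the blocks $0,\dots,j-1$ has variance at most $C\sum_{i<j}\ell_i^2$. Outside an event of probability at most $2/\ell_j$, the sum over block $j$ is $2\ell_j\zeta_j+O(1)$, where $\zeta_j$ takes each of the values $\pm1$ with probability at least $1/4$.

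Almost surely $\limsup_j\ell_j^2/\sum_{i<j}\ell_i^2=\infty$. Indeed, $J^{-2/a}\sum_{i\leq2J}\ell_i^2$ is tight. So there is $C$ with the following property for all $M>\sqrt C$. With probability bounded below as $J\to\infty$, some $\ell_j$ with $J<j\leq2J$ exceeds $MJ^{1/a}$, while the other squares up to index $2J$ add up to at most $CJ^{2/a}$. The claim now follows from the Hewitt-Savage law.

At the ends of blocks along which this ratio tends to infinity, every limit law of the standardized sums is supported on two points.
\end{proof}

\section{Regeneration on random towers}\label{Sec4}
In this section Assumption \ref{AssMom} holds with $p=2$. We fix $\om$ in an invariant set of full measure and replace the index $\sig^k\om$ by $k$. A time $k$ is \emph{good} if $\sig^k\om\in\Om_*$. The constants $C,c>0$ do not depend on $\om,\ka,n$ or $t$. We write $\cL(t)=\cL_{\om,n}(\ka,t)$, and note that $\cL_{\om,n}(m_\om,t)\leq2\cL(t)$.

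The functions $\Psi$ and $y\mapsto\Psi(\sqrt y)$ are convex and increasing on $[0,\infty)$, and
\begin{equation}\label{Psi}
\tfrac12\min(x^2,|x|^3)\leq\Psi(x)\leq\min(x^2,|x|^3),\qquad\Psi(sx)\leq\max(s^2,|s|^3)\Psi(x).
\end{equation}
We will often use two consequences of Jensen's inequality. First, $\Psi(\|U\|_{L^2})\leq\bE\Psi(U)$ for any random variable $U$. Second, convolving a sequence $(x_j)$ with a fixed summable sequence increases $\sum_j\Psi(x_j)$ by at most a constant factor.

A \emph{string} $u$ from time $k$ to time $l$ is a sequence of atoms which an orbit can visit in successive returns, starting at time $k$ and arriving in the base at time $l$. Its duration is $|u|=l-k$. It defines an inverse branch $\psi_u:Y_l\to Y_k$ of $F_k^{l-k}$, with image $[u]$, and the function $\Phi_u=(S_{l-k}^{\sig^k\om}\vf)\circ\psi_u$. For orbits starting above the base, we allow the first atom to be any atom of $\Del_k$. If $u$ has $j$ atoms, then
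\begin{equation}\label{LipStr}
\Lip\psi_u\leq\be^j,\qquad\Lip\Phi_u\leq A_2\be|u|.
\end{equation}
By Assumption \ref{AssAp}, there are strings from $Y_k$ of every sufficiently large duration.

\subsection{Renewals and the equivariant measures}
Suppose that a density has a $K'$-Lipschitz logarithm on an atom. By \eqref{Dist}, after conditioning on that atom and moving to the next return, its logarithm is $(\be K'+A_1)$-Lipschitz. Thus, starting from a measure $m_k$ and conditioning on the preceding atoms, the density at each return has a $K_0$-Lipschitz logarithm, and so lies between $e^{-K_0}$ and $e^{K_0}$. In particular,
\begin{equation}\label{Dens}
(F_k^j)_*m_k\text{ is regular, with density at most }e^{K_0}.
\end{equation}
Put $\gam=\sqrt\be$, $K=\max(K_0,A_1/(1-\gam))$ and $\xi=e^{-K}\min(\frac12,1-\gam)$.

A \emph{chain} with regular initial law $\ka$ is an orbit $x_k=F_\om^kx_0$, where $x_0$ has law $\ka$, together with coin tosses which are defined inductively as follows. Let $\cH_k$ be generated by the atoms containing $x_0,\dots,x_k$ and the tosses made up to time $k$. Time $0$ is called a \emph{renewal}. A coin is tossed at time $k$ if $k$ is good, $x_k\in Y_k$, and the last renewal occurred at or before $k-N$. Given $x_0$ and the earlier tosses, it succeeds with probability $\xi/g(x_k)$, where $g$ is the conditional density of $x_k$ given $\cH_{k-1}$. If it succeeds, $k$ is a renewal. Chains starting at other times are defined in the same way. We write $\bP,\bE$ for the probability and expectation of chains.

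At every return, the conditional density $g$ satisfies
\begin{equation}\label{gbound}
\Lip(\log g)\leq K,\qquad e^{-K}\leq g\leq e^K,
\end{equation}
so that the success probabilities lie in $[\xi e^{-K},\frac12]$. This follows by induction. After a success the conditional density is $1$. After a failure it is $(g-\xi)/(1-\xi)$, whose logarithm has Lipschitz constant at most $K/(1-\xi e^K)\leq K/\gam$. In all cases, the constant at the next return is at most $\gam K+A_1\leq K$.

Let $0=\tau_0<\tau_1<\cdots$ be the renewals. The string $W_i$ followed from $\tau_i$ to $\tau_{i+1}$ is the $i$-th \emph{word}, and $\cF_i=\sig(W_0,\dots,W_{i-1})$. For $i\geq1$, given $\cF_i$, the continuation is a chain started at time $\tau_i$ with law $m_{\tau_i}$. Let $p_k$ be the law of the first word of the chain started at time $k$ with law $m_k$. If a string $u$ starts in $Y_k$, ends at a good time and has $|u|\geq N$, then
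\begin{equation}\label{WordProb}
p_k(u)\geq2^{-|u|}\xi e^{-K}m_k([u]).
\end{equation}
For a family of independent chains, $\cH_k$ denotes the joint history and $\cC$ the set of common renewals.

\begin{lemma}\label{Window}
There is $c_0\in(0,1)$ with the following properties.

(i) A chain started at time $k$ with law $m_k$ renews at any given good time $l\geq k+N$ with probability at least $c_0$.

(ii) Consider $q$ independent chains started at or before time $k$, and a good time $l>k+N$. Let $B(k,l)\in\cH_l$ be the event that each chain visits the base during $(k,l-N]$, but $l\notin\cC$. Then $\bP(B(k,l)\,|\,\cH_k)\leq1-c_0^q$.
\end{lemma}
\begin{proof}
The time of the first return after $k$ is $\cH_k$-measurable. If it is at most $l-N$, then by \eqref{gbound} and \eqref{Reach} we have $x_l\in Y_l$ with conditional probability at least $e^{-K}c_*$. Given such an orbit and the earlier tosses, with probability at least $2^{-N}\xi e^{-K}$ all tosses in $(l-N,l)$ fail and the toss at $l$ succeeds. This gives (ii) with $c_0=2^{-N}\xi e^{-2K}c_*$. For (i), apply \eqref{Reach} directly from time $k$.
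\end{proof}
The same argument and L\'evy's zero-one law show that a chain almost surely has infinitely many renewals.

\begin{lemma}\label{Equiv}
The measures $(F_{-k}^k)_*m_{-k}$ converge in total variation to a regular measure $\mu_\om$, and $(F_\om)_*\mu_\om=\mu_{\sig\om}$.
\end{lemma}
\begin{proof}
Since $\int D_0\,d\bbP=\|R\|_1<\infty$, we have $D_s(\sig^j\om)\to0$ as $s\to\infty$, for each $j$. Given $M$, by \eqref{Dens} we can therefore choose successively good times $0>b_0>\dots>b_M$ with the following property. A chain started with law $m_{-k}$ at a time $-k<b_M$ avoids the base during $(b_i,b_{i-1}-N]$ with probability at most $M^{-2}$.

By Lemma \ref{Window}(ii), two independent such chains renew together at some $b_i$, except with probability $2/M+(1-c_0^2)^M$. From that time on they can be taken equal. Hence the sequence is Cauchy. The bounds in \eqref{Dens} pass to the limit, and equivariance follows from the definition.
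\end{proof}

\subsection{Gaps between common renewals}
Fix $n\geq1$. For independent chains started at time $0$, write $\cC=\{0=C_0<C_1<\cdots\}$. The intervals $[C_j\wedge n,C_{j+1}\wedge n]$ are the \emph{gaps}, and we denote their lengths by $g_j$.

\begin{proposition}\label{GapProp}
For $q\leq5$ independent chains with regular initial laws $\ka^1,\dots,\ka^q$, and every real $t$,
\[
\bE\sum_j\Psi(tg_j)\leq C\sum_{i=1}^q\cL_{\om,n}(\ka^i,t).
\]
\end{proposition}
\begin{proof}
The returns of each chain cut $[0,n]$ into intervals, and so do the good times. Call the intervals of these $q+1$ partitions \emph{pieces}. A gap is a union of pieces of each partition. We will charge each gap to a longest piece inside it.

Fix one of the partitions, and let $I_{k,s}\in\cH_k$ be the event that $[k,k+s]$ is one of its pieces. For the $i$-th chain, put $w_{0,s}=\ka^i(r_\om\wedge n=s)$ and $w_{k,s}=e^Km_k(R_k\wedge(n-k)=s)$ for $0<k<n$. For the partition by good times, $I_{k,s}$ is not random, and we let $w_{k,s}$ be its indicator. By \eqref{gbound}, in all cases
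\[
\bP(I_{k,s}\,|\,\cH_{k-1})\leq w_{k,s},
\]
where $\cH_{-1}$ is trivial.

Let $M=2s+N$ and $j\geq1$. Consider the event that $I_{k,s}$ occurs, that the gap containing $[k,k+s]$ contains no longer piece, and that this gap is longer than $s+2jM$. Then the interior of the gap contains $[k-jM,k]$ or $[k+s,k+s+jM]$. Cut this interval into $j$ windows $[b,b+M]$.

Any $s$ consecutive times in a window include a good time and a return of each chain. So the first good time $b'\geq b+s+N$, which is not random, satisfies $b'<b+M$. Also, each chain returns during $(b,b'-N]$. Since $b'$ is interior to a gap, $b'\notin\cC$, and so $B(b,b')$ occurs.

For the windows on the left these events belong to $\cH_{k-1}$, while the windows on the right start after $k$. By successive conditioning and Lemma \ref{Window}(ii), the event under consideration has probability at most $2\theta^jw_{k,s}$, where $\theta=1-c_0^5$. Hence the gaps charged to this partition contribute at most
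\[
\sum_{k,s}\sum_{j\geq0}2\theta^jw_{k,s}\Psi\big(t(s+2(j+1)M)\big)\leq C\sum_{k,s}w_{k,s}\Psi(ts),
\]
by \eqref{Psi}. Summing over the partitions completes the proof.
\end{proof}

Covariances will be estimated by a symmetry argument. Put $\nu(l,j)=\#(\cC\cap(l,j])$, and let $x_j^i$ be the position of the $i$-th chain at time $j$.

\begin{lemma}\label{Swap}
Consider two or more independent chains, and times $l\leq j$. Let $U$ be a random variable, and let $\Gam$ be a bounded function of $\cC$ with $|U|\leq\Gam$. Suppose that, for each $m\geq1$, exchanging the words of chains $1$ and $2$ after the $m$-th point of $\cC\cap(l,\infty)$ changes $U$ by at most $\be^m\Gam$. Then
\[
\big|\bE\big[U(\vf_j(x_j^1)-\vf_j(x_j^2))\big]\big|\leq2A_2\bE[\Gam\be^{\nu(l,j)}].
\]
The same holds conditionally on any event in $\cH_l$.
\end{lemma}
\begin{proof}
After a common renewal, the chains are conditionally independent and identically distributed. So the $m$-th exchange preserves the law, and it does not change $\cC$. On the event $\{\nu(l,j)=m\}$ it reverses the sign of $\vf_j(x^1_j)-\vf_j(x_j^2)$. On this event we may therefore replace $U$ by half of its change under the exchange. On $\{\nu(l,j)=0\}$ we use $|U|\leq\Gam$.
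\end{proof}

\subsection{A Lindeberg type estimate}
In this subsection we set $\vf_j=0$ for $j\geq n$. Let $S_{k,n}=\sum_{j=k}^{n-1}\vf_j\circ F_k^{j-k}$, and let $e_k$ and $v_k$ be its mean and variance under $m_k$. Both vanish for $k\geq n$.

Take four independent auxiliary chains with initial law $m_0$, and let $\cC$ be the set of their common renewals. Let $k$ be either $0$ or a good time which is at least $N$, so that $\bP(k\in\cC)\geq c_0^4$. For a good time $l\geq k+N$ define
\[
\Gam_{k,l}=l\wedge n-k\wedge n+\sum_{j=l}^{n-1}\be^{\nu(l,j)},\qquad Q(k,l)=\bE[\Gam_{k,l}^2\,|\,k\in\cC]^{1/2}.
\]

\begin{lemma}\label{Qlemma}
For such $k,l$ and every real Lipschitz function $g$ on $Y_k$,
\begin{gather*}
|\Cov_{m_k}(g,S_{k,n})|\leq C\Lip(g)Q(k,l),\\
|e_k-e_l|\leq CQ(k,l),\qquad|v_k-v_l|\leq CQ(k,l)^2.
\end{gather*}
\end{lemma}
\begin{proof}
For the first bound, condition on $k\in\cC$ and apply Lemma \ref{Swap} from time $k$, with $U=g(x_k^1)-m_k(g)$ and $\Gam=\Lip(g)$. Then sum over $j$, using $\sum_{j=k}^{n-1}\be^{\nu(k,j)}\leq\Gam_{k,l}$.

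For the other bounds, let $\bE'$ be the expectation conditioned on $k\in\cC$ and on chains $3$ and $4$ renewing at $l$. By Lemma \ref{Window}(i), $\bE'\Gam_{k,l}^2\leq c_0^{-2}Q(k,l)^2$. Let $S^1,S^2$ be the sums of $\vf$ along chains $1,2$ over $[k,n)$, and let $S^3,S^4$ be the sums along chains $3,4$ over $[l,n)$. The chains remain independent under the conditioning, so
\[
e_k-e_l=\bE'(S^1-S^3),\qquad2(v_k-v_l)=\bE'(S^1-S^2)^2-\bE'(S^3-S^4)^2.
\]
Write $S^i=U^i+H^i$, where $U^i$ collects the times before the first point of $\cC\cap(l,\infty)$. Then $|U^i|\leq A_2\Gam_{k,l}$, and $(H^1,H^2)$ has the same law as $(H^3,H^4)$. This proves the bound for the means.

For the variances, only the mixed terms remain to be estimated. By \eqref{Obs}, Lemma \ref{Swap} applies to $U=(U^1-U^2)\bbI_{\{\nu(l,j)\geq1\}}$ with $\Gam=2A_2\Gam_{k,l}$. Summing over $l\leq j<n$ gives
\[
|\bE'[(U^1-U^2)(H^1-H^2)]|\leq C\bE'\Gam_{k,l}^2.
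\]
The same argument applies to chains $3$ and $4$.
\end{proof}

Now consider a chain with initial law $\ka$, and let $S=S_n^\om\vf(x_0)$. Let $X_i=\tau_{i+1}\wedge n-\tau_i\wedge n$ and $\Phi_i=\Phi_{W_0\cdots W_{i-1}}$. Define $\la_0=0$ and $\la_{i+1}=\gam(\la_i+X_i)$. By \eqref{LipStr} and $\sum X_i=n$,
\begin{equation}\label{lambda}
\Lip\Phi_i\leq A_2\la_i,\qquad\sum_i\la_i\leq\frac n{1-\gam}.
\end{equation}
Put
\begin{gather*}
M_i=\bE[S\,|\,\cF_i],\qquad V_i=\Var(S\,|\,\cF_i),\qquad G_i=e^{\mathrm itM_i-t^2V_i/2},\\
Z_i=|M_{i+1}-M_i|+|V_{i+1}-V_i|^{1/2}.
\end{gather*}
Then $G_0$ is the characteristic function of the normal law with the mean and variance of $S$. Since $S$ is a function of the words, $G_i$ converges to $e^{\mathrm itS}$.

\begin{proposition}\label{Lind}
For all real $t$ we have $\bE\sum_i\Psi(tZ_i)\leq C\cL(t)$, and
\begin{equation}\label{Step}
|\bE[G_{i+1}-G_i\,|\,\cF_i]|\leq\bE\big[C|G_i|\Psi(tZ_i)+|G_{i+1}|\bbI_{\{|t|Z_i>1\}}\,\big|\,\cF_i\big].
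\end{equation}
Consequently, for every $j\geq0$,
\begin{equation}\label{Tele}
\bE\big|\bE[e^{\mathrm itS}\,|\,\cF_j]-G_j\big|\leq C\cL(t).
\end{equation}
\end{proposition}
\begin{proof}
Let $Q_i=Q(\tau_i,\tau_{i+1})$, so that $Q_i\geq X_i$. Take the auxiliary chains to be independent of the given one. By Jensen's inequality,
\[
\bE\sum_i\Psi(tQ_i)\leq c_0^{-4}\,\bE\sum_{i:\,\tau_i\in\cC}\Psi(t\Gam_{\tau_i,\tau_{i+1}}).
\]
Let $C_j'$ be the common renewals of all five chains, and let $g_j$ be the lengths of their gaps. If $\tau_i\in\cC$, then $\tau_i=C_j'$ for some $j$, and $\tau_{i+1}\leq C'_{j+1}$. Hence $\Gam_{\tau_i,\tau_{i+1}}\leq\sum_{m\geq0}\be^{m-1}g_{j+m}$. Proposition \ref{GapProp} now gives
\begin{equation}\label{Qsum}
\bE\sum_i\Psi(tQ_i)\leq C\cL(t).
\end{equation}

For $i\geq1$, given $\cF_i$, we have $S=\Phi_i(y)+S_{\tau_i,n}(y)$, where $y$ has law $m_{\tau_i}$. Also $|\Phi_{i+1}-\Phi_i\circ\psi_{W_i}|\leq A_2X_i$. By \eqref{lambda} and Lemma \ref{Qlemma},
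\[
|M_{i+1}-M_i|\leq C(\la_i+Q_i),\qquad|V_i-v_{\tau_i}|\leq C(\la_i^2+Q_i^2),
\]
and therefore $Z_i\leq C(\la_i+Q_i+Q_{i+1})$.

For $i=0$ put $U=Q_0+Q_1$. In the same way, $|M_1-e_0|\leq CU$ and $|V_1-v_0|\leq CU^2$. Since $M_0=\bE M_1$ and $V_0=\bE V_1+\Var M_1$, we get $Z_0\leq C(U+\|U\|_{L^2})$. As $\la_i\leq\sum_{j<i}\gam^{i-j}Q_j$, the first assertion follows from \eqref{Qsum}.

Next, write $a=M_{i+1}-M_i$, $b=V_{i+1}-V_i$ and $P=1+\mathrm ita-t^2(a^2+b)/2$. By the law of total variance, $\bE[P\,|\,\cF_i]=1$. So the left side of \eqref{Step} equals $|\bE[G_{i+1}-G_iP\,|\,\cF_i]|$. If $|t|Z_i\leq1$, then $|e^{\mathrm ita-t^2b/2}-P|\leq C|tZ_i|^3$. Otherwise $|P|\leq Ct^2Z_i^2$. This proves \eqref{Step}.

Finally, \eqref{Tele} follows by summing over $i\geq j$, because $|G_i|\leq1$ and $\bbI_{\{|x|>1\}}\leq2\Psi(x)$.
\end{proof}

\subsection{Irreducibility and cancellations}
Let $u\neq u'$ be strings from $Y_\om$ with the same duration. The distance $d(\psi_uy,\psi_{u'}y)$ does not depend on $y$, and we denote it by $\del(u,u')$. It is at least $\be^{|u|}$. Define
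\[
H_t(\om)=\sup_{u,u'}\ \sup_y\frac{\|\Phi_u(y)-\Phi_{u'}(y)\|_t}{\del(u,u')}.
\]
By continuity, the supremum over $y$ is an essential supremum, so $H_t$ is measurable.

\begin{lemma}\label{Dicho}
If $\vf$ is not $t$-reducible, then $H_t=\infty$ almost surely.
\end{lemma}
\begin{proof}
Prefixing a string from time $0$ to time $k$ shows that $H_t(\sig^k\om)\leq H_t(\om)+A_2k$ for all large $k$. By ergodicity, $H_t$ is therefore either a.s. infinite or a.s. finite. Assume that it is finite. We work in the complete metric group $\bbR/\{z:\|z\|_t=0\}$.

Call $z,z'\in\Del_\om$ equivalent if $F_\om^Lz=F_\om^Lz'$ for some $L$, and in this case put $\Theta_\om(z,z')=S_L^\om\vf(z)-S_L^\om\vf(z')$. If equivalent points $z,z'$ lie in one atom, which returns at time $k$, then
\begin{equation}\label{ThetaLip}
\|\Theta_\om(z,z')\|_t\leq\big(A_2k+\be^{-1}H_t(\sig^k\om)\big)d(z,z').
\end{equation}
Any finitely many points can be approximated by mutually equivalent ones. To see this, take long initial strings of these points, extend them to a common time $L$, and apply the inverse branches to $x_{\sig^L\om}$.

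An equivalent pair has the form $(\psi_uy,\psi_{u'}y)$, and $\Theta_\om$ is continuous in $y$. Given two equivalent pairs $(z,z')$ and $(\tilde z,\tilde z')$, we can thus make all four points equivalent by moving the two parameters $y$ slightly, with an arbitrarily small change of $\Theta_\om$. For four equivalent points,
\[
\Theta_\om(z,z')-\Theta_\om(\tilde z,\tilde z')=\Theta_\om(z,\tilde z)-\Theta_\om(z',\tilde z').
\]
By \eqref{ThetaLip}, it follows that $\Theta_\om$ is Lipschitz on the dense set of equivalent pairs in each product of two atoms. It therefore extends continuously to $\Del_\om\times\Del_\om$. The extension is jointly measurable, since the approximations above can be chosen measurably from a countable family.

The identities
\begin{align*}
\Theta_\om(z,z'')&=\Theta_\om(z,z')+\Theta_\om(z',z''),\\
\Theta_\om(z,z')&=\vf_\om(z)-\vf_\om(z')+\Theta_{\sig\om}(F_\om z,F_\om z')
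\end{align*}
extend by continuity. Hence $\vf$ is $t$-reducible, with $\chi(\om,x)=-\Theta_\om(x,x_\om)$ and $b(\om)=\vf_\om(x_\om)-\chi(\sig\om,F_\om x_\om)$.
\end{proof}

\begin{proposition}\label{Damp}
Suppose that $\vf$ is not $t_0$-reducible. Let $\ve>0$ and $J=\lfloor\ve n\rfloor$. There are $c>0$ and a neighborhood $\mathcal U$ of $t_0$ such that, for a.e. $\om$, every regular $\ka$, all large $n$ and all $t\in\mathcal U$,
\[
\sum_{l\leq n}\ \sup_{y\in Y_l}\big|\bE[e^{\mathrm it\Phi_J(y)};\tau_J=l]\big|\leq e^{-cnt^2}.
\]
\end{proposition}
\begin{proof}
\emph{Choice of pairs.} Let $A=8/(\ve(1-\gam))$. By Lemma \ref{Dicho}, for a.e. $\om$ there are $u,u',y$ with
\begin{equation}\label{Pair}
\|\Phi_u(y)-\Phi_{u'}(y)\|_{t_0}>5A_2A\del(u,u').
\end{equation}
Append to both $u$ and $u'$ a long initial string of $y$, and then a string leading to a good time. In this way we can arrange that \eqref{Pair} holds for all $y$, that $|u|\geq N$, and that both strings end at a good time.

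Let $\Om_j$ be the set of $\om$ which admit such a pair with $|u|\leq j$ and $m_\om([u]),m_\om([u'])\geq1/j$. Fix $j$ with $\bbP(\Om_j)>1-\ve/8$. For each time $k$ with $\sig^k\om\in\Om_j$, choose such a pair $u_k,u_k'$. By \eqref{WordProb}, $p_k(u_k)$ and $p_k(u_k')$ are at least some constant $\varrho>0$. The function $\|z\|_t$ is uniformly continuous on compact sets. So there is a bounded neighborhood $\mathcal U$ of $t_0$ such that, for all these $k$ and all $y$,
\begin{equation}\label{Pair2}
\|\Phi_{u_k}(y)-\Phi_{u_k'}(y)\|_{t}\geq4A_2A\del(u_k,u_k'),\qquad t\in\mathcal U.
\end{equation}

\emph{Contraction.} Let $\cK_wg=e^{\mathrm it\Phi_w}\,g\circ\psi_w$. Say that $g$ has type $(B,\la)$ if $|g|\leq B$ and $\Lip g\leq A_2|t|\la B$. By \eqref{LipStr}, $\cK_wg$ then has type $(B,\be(\la+|w|))$.

Suppose that $g$ has type $(1,\la)$ with $\la\leq A$. Write $u=u_k$, $u'=u_k'$ and $\eta=A_2A|t|\del(u,u')$. Fix $y$ and put $z=\cK_ug(y)$, $z'=\cK_{u'}g(y)$. If $|z|\leq\frac12$, then $|z+z'|/2\leq\frac34$. Otherwise \eqref{Pair2} gives $|z-z'|\geq4\eta|z|-\eta\geq\eta$, and the parallelogram law gives $|z+z'|/2\leq1-\eta^2/8$.

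Choose $c_1>0$ so small that $\vartheta=1-c_1t^2\geq\max(\gam,\frac34,1-\eta^2/8)$ for all $t\in\mathcal U$ and all the chosen pairs. Since $\be\leq\gam\vartheta$, we conclude that, for $\la\leq A$,
\begin{equation}\label{Contr}
\tfrac12(\cK_{u_k}+\cK_{u_k'})\text{ takes type }(B,\la)\text{ to type }(\vartheta B,\gam(\la+|u_k|)).
\end{equation}

\emph{Counting contractions.} Call an index $1\leq i<J$ \emph{favorable} if $\sig^{\tau_i}\om\in\Om_j$ and $\la_i\leq A$. By \eqref{lambda} and the ergodic theorem, for large $n$ the number $N_f$ of favorable indices is at least $J-1-\ve n/4\geq J/2$ on the event $\{\tau_J\leq n\}$.

At a favorable index with $\tau_i=k$, generate $W_i$ as follows. With probability $2\varrho$ declare a \emph{switch}, and choose $u_k$ or $u_k'$ by a fair coin. Otherwise sample from the remaining part of $p_k$. Let $N_s$ be the number of switches. Since $|u_k|=|u_k'|$, the fair coins influence neither the $\tau_i$, nor the $\la_i$, nor any of the other choices.

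Condition on everything except the fair coins. On $\{\tau_J\leq n\}$, the conditional mean of $e^{\mathrm it\Phi_J}$ is obtained from $e^{\mathrm it\Phi_1}$, which has type $(1,\la_1)$, by applying $J-1$ operators. These are the averaged operator in \eqref{Contr} at each switch, and $\cK_{W_i}$ at the other indices. So this conditional mean is bounded by $\vartheta^{N_s}$.

Successive conditioning gives $\bE[\vartheta^{N_s}(1-2\varrho c_1t^2)^{-N_f}]=1$. The sum in the proposition is therefore at most
\[
\bE[\vartheta^{N_s};\tau_J\leq n]\leq(1-2\varrho c_1t^2)^{J/2}\leq e^{-cnt^2}.\qedhere
\]
\end{proof}

\section{Proofs of the limit theorems}\label{Sec5}
Until Section \ref{SecVer}, Assumption \ref{AssMom} holds with $p=2$, $\om$ is typical, $\ka$ is regular and $L_n=\cL_{\om,n}(\ka,n^{-1/2})$. How large $n$ has to be may depend on $\om$ and $\ka$.

\subsection{The variance and the CLT}
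\begin{lemma}\label{Llemma}
We have $\limsup_n\cL_{\om,n}(\ka,1)/n\leq\|R\|_2^2+\|\rho\|_2^2$, $L_n\geq\frac12n^{-1/2}$ and $L_n\to0$. Under the hypotheses of (1) or (2) in Theorem \ref{BE}, $L_n$ satisfies the bound stated there.
\end{lemma}
\begin{proof}
Summing over floors gives $\iint r_\om^{q-1}d\mathbf m_\om d\bbP\leq\|R\|_q^q$. So if $R\in L^q$ with $2\leq q\leq3$, then $\ka(r_\om^{q-1})<\infty$ and
\begin{equation}\label{Init}
n^{-1}\ka\big((r_\om\wedge n)^2\big)=O(n^{2-q}).
\end{equation}
For $q=2$ the left side tends to $0$, by dominated convergence. The term with $\rho_0$ is $O(t^2)$. The first assertion now follows from the ergodic theorem. So does $L_n\to0$, because $n\Psi(x/\sqrt n)\leq x^2$ decreases to $0$ as $n$ grows. The lower bound follows from $R\geq1$.

For (1), use \eqref{Init}, the inequality $\Psi(x)\leq|x|^p$ and the ergodic theorem. For (2), use \eqref{Init} with $q=1+p/2<p$, and treat $\rho$ as in (1). Since $\Psi'(x)\leq3\min(x,x^2)$ for $x>0$,
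\[
\int\Psi(R_\om/\sqrt n)\,dm_\om\leq n^{-3/2}+3B(\om)n^{-p/2}\int_{n^{-1/2}}^\infty\min(x,x^2)x^{-p}dx.
\]
The last integral is $O(1)$ if $p<3$ and $O(\log n)$ if $p=3$. It remains to apply the ergodic theorem to $B$.
\end{proof}

\begin{lemma}\label{VarLemma}
There is a constant $\Sig\geq0$ such that $\Var_\ka(S_n^\om\vf)=\Sig^2n+o(n)$, and $v_k=\Sig^2(n-k)+o(n)$ uniformly over good times $k\in[N,n]$.
\end{lemma}
\begin{proof}
Let $a_j(\om)=\Cov_{\mu_\om}(\vf_\om,\vf_{\sig^j\om}\circ F_\om^j)$. Apply Lemma \ref{Swap} to two chains with initial law $\mu_\om$, from time $k$, with $U=\vf_k(x_k^1)-\mu_k(\vf_k)$. Together with Proposition \ref{GapProp} at $t=1$, this gives
\[
\sum_{0\leq k\leq j<n}|a_{j-k}(\sig^k\om)|\leq C\bE\sum_{i\leq i'}\be^{i'-i}g_ig_{i'}\leq C\bE\sum_ig_i^2\leq C\cL_{\om,n}(\mu_\om,1).
\]
Keep only the terms with $j-k\leq m$, divide by $n$, and let first $n$ and then $m$ tend to infinity. By Lemma \ref{Llemma} we obtain $\sum_j\int|a_j|\,d\bbP<\infty$.

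Put $a=a_0+2\sum_{j\geq1}a_j$ and $\Sig^2=\int a\,d\bbP$. For all $0\leq k\leq n$ and $m\geq1$,
\[
\Big|\Var_{\mu_k}(S_{k,n})-\sum_{i=k}^{n-1}a(\sig^i\om)\Big|\leq Cm^2+2\sum_{i=0}^{n-1}\sum_{j>m}|a_j(\sig^i\om)|.
\]
By the ergodic theorem, $\Var_{\mu_k}(S_{k,n})=\Sig^2(n-k)+o(n)$ uniformly in $k$.

Now take two independent chains, the first with initial law $\mu_\om$. For the first assertion, let the second chain have initial law $\ka$ and put $k=0$. For the second assertion, let it have initial law $m_0$ and condition it to renew at $k$, which has probability at least $c_0$. After the first common renewal beyond $k$, let the second chain copy the words of the first. This does not change its law, and the two sums over $[k,n)$ then differ by at most $2A_2\max_ig_i$. So their standard deviations differ by at most $C\|\max_ig_i\|_{L^2}$. This is $o(\sqrt n)$, because
\[
\Psi\big(\|\max_ig_i\|_{L^2}/\sqrt n\big)\leq\bE\sum_i\Psi(g_i/\sqrt n)\to0
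\]
by Proposition \ref{GapProp} and Lemma \ref{Llemma}.
\end{proof}

\begin{lemma}\label{Many}
There is a constant $\ve>0$ such that, with $J=\lfloor\ve n\rfloor$, the event $\cG=\{\tau_{2J}\leq n/2\}$ satisfies $\bP(\cG^c)\leq C/n$ for large $n$.
\end{lemma}
\begin{proof}
Proposition \ref{GapProp} for a single chain gives $\bE\sum X_i^2\leq Cn$ for large $n$, for both initial laws $\ka$ and $m_0$. Let $b_k=\int(|w|\wedge(n-k))^2dp_k(w)$. By the bound for $m_0$ and Lemma \ref{Window}(i), the sum of $b_k$ over the good times $k\in[N,n)$ is at most $Cn$.

Thus, for the chain with initial law $\ka$, we have $\sum_i\bE[X_i^2|\cF_i]\leq C'n$ almost surely, for a constant $C'$. Take $\ve=1/(32C')$. The Cauchy-Schwarz inequality gives $\sum_{i<2J}\bE[X_i|\cF_i]\leq n/4$. On $\cG^c$ we have $\sum_{i<2J}X_i>n/2$, so the martingale sum $\sum_{i<2J}(X_i-\bE[X_i|\cF_i])$ exceeds $n/4$. Its variance is at most $C'n$, and Chebyshev's inequality completes the proof.
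\end{proof}

We keep these $\ve$, $J$ and $\cG$ from now on. Conditioning on $\cF_J$ and using Proposition \ref{Damp}, we see that if $\vf$ is not $t_0$-reducible, then for large $n$
\begin{equation}\label{Decay}
|\bE e^{\mathrm itS}|\leq e^{-cnt^2}+C/n\quad\text{for all $t$ in a fixed neighborhood of }t_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{CLT}]
Lemmas \ref{Equiv} and \ref{VarLemma} provide $\mu_\om$ and $\Sig$. The CLT follows from \eqref{Tele} with $j=0$ and $t=s/\sqrt n$, since $L_n\to0$.

If $\vf$ is not $0$-reducible, then \eqref{Decay} at $t=n^{-1/2}$ gives $e^{-\Sig^2/2}\leq e^{-c}$, and so $\Sig>0$. If $\vf$ is $0$-reducible, then $S_n^\om\vf-\sum_{j<n}b(\sig^j\om)$ is tight under the invariant measure $d\mu_\om d\bbP$. Hence $\int|\mu_\om(e^{\mathrm iS_n^\om\vf/\sqrt n})|\,d\bbP\to1$, and the CLT forces $\Sig=0$.
\end{proof}

\subsection{A Berry-Esseen theorem}
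We now assume that $\Sig>0$.
\begin{lemma}\label{Vlow}
For large $n$, we have $V_i\geq cn$ on the event $\{\tau_i\leq n/2\}$.
\end{lemma}
\begin{proof}
For $i=0$ this follows from Lemma \ref{VarLemma}. Let $i\geq1$. For large $n$, the interval $I=[2n/3,3n/4]$ contains at least $\del n$ good times, where $\del=\bbP(\Om_*)/13$. So, given $\cF_i$, the expected number of renewals in $I$ is at least $c_0\del n$. By \eqref{lambda}, there is a constant $A$ such that at most $c_0\del n/2$ indices $j$ have $\la_j>A$.

Hence, with conditional probability at least $c_0\del/2$, there is $j>i$ with $\tau_j\in I$ and $\la_j\leq A$. For the first such $j$, Lemma \ref{VarLemma} gives
\[
\sqrt{V_j}\geq\sqrt{v_{\tau_j}}-A_2A\geq\Sig\sqrt n/3.
\]
Since $(V_j)$ is a nonnegative supermartingale, the lemma follows by optional stopping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BE}]
By Theorem \ref{CLT}, $\vf$ is not $0$-reducible. So Proposition \ref{Damp} applies on some interval $[-t_*,t_*]$. We claim that on this interval, for large $n$,
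\begin{equation}\label{Main}
|\bE e^{\mathrm itS}-G_0|\leq Ce^{-cnt^2}\cL(t)+C/n.
\end{equation}
The early steps of the telescoping sum are damped by the variance which is still to come. The late steps are damped by the cancellations in the first $J$ words. Let $\iota=\min(2J,\min\{i:\tau_i>n/2\})$.

\emph{Early steps.} If $i<\iota$, then $|G_i|\leq e^{-cnt^2}$ by Lemma \ref{Vlow}. The same holds for $G_{i+1}$ unless $\tau_{i+1}>n/2$. This exception occurs for at most one $i<\iota$, and only on $\cG^c$. Proposition \ref{Lind} therefore gives
\[
|\bE G_\iota-G_0|\leq Ce^{-cnt^2}\cL(t)+\bP(\cG^c).
\]

\emph{Late steps.} On $\cG$ we have $\iota=2J$. By Lemma \ref{Many}, it remains to estimate $\bE[e^{\mathrm itS}-G_{2J};\cG]$. Given $\tau_J=l\leq n/2$, the words $W_J,W_{J+1},\dots$ form a chain started at time $l$ with law $m_l$, which is independent of the earlier words. Denote its expectation by $\bE_l$. Mark with primes the quantities $\tau_i,\cF_i,M_i,V_i,G_i$ associated with this chain and with $S'=S_{l,n}(x_l)$.

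The point $\bar y=\psi_{W_J\cdots W_{2J-1}}(x_{\sig^{\tau_{2J}}\om})$ is $\cF_J'$-measurable, and $d(x_l,\bar y)\leq\be^J$. Hence $S=\Phi_J(\bar y)+S'+O(n\be^J)$, and so
\[
M_{2J}=\Phi_J(\bar y)+M_J'+O(n\be^J),\qquad\sqrt{V_{2J}}=\sqrt{V_J'}+O(n\be^J).
\]
Put $\phi_l(y)=\bE[e^{\mathrm it\Phi_J(y)};\tau_J=l]$. Since $z\mapsto e^{-t^2z^2/2}$ is $|t|$-Lipschitz, we obtain
\[
\bE[e^{\mathrm itS}-G_{2J};\cG]=\sum_{l\leq n/2}\bE_l\big[\phi_l(\bar y)(e^{\mathrm itS'}-G_J');\tau_J'\leq n/2\big]+O(n\be^J).
\]
Only good times $l$ contribute, and for them $\cL_{\sig^l\om,n-l}(m_l,t)\leq2\cL(t)$. Conditioning on $\cF_J'$ and applying \eqref{Tele} to the primed chain, we bound the $l$-th term by $C\cL(t)\sup|\phi_l|$. Now Proposition \ref{Damp} yields \eqref{Main}.

\emph{Conclusion.} Since $V_0\geq cn$, Esseen's smoothing inequality \cite[Section XVI.3]{Fel} gives
\[
\cD_{\om,n}(\ka)\leq\frac1\pi\int_{-t_*}^{t_*}\frac{|\bE e^{\mathrm itS}-G_0|}{|t|}\,dt+\frac C{\sqrt n}.
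\]
For $|t|\leq n^{-1/2}$ we use \eqref{Tele} and $\cL(t)\leq nt^2L_n$. For larger $|t|$ we use \eqref{Main} and $\cL(t)\leq n^{3/2}|t|^3L_n$. This gives
\[
\cD_{\om,n}(\ka)\leq C\big(L_n+n^{-1}\log n+n^{-1/2}\big).
\]
By Lemma \ref{Llemma}, this proves \eqref{BEgen}, and then also (1) and (2).
\end{proof}

\subsection{The local CLT}
\begin{proof}[Proof of Theorem \ref{LLT}]
A $0$-reducible observable is $t$-reducible for every $t$. So in both cases $\vf$ is not $0$-reducible, and $\Sig>0$. Let $T>0$ be arbitrary in case (1), and let $T=\pi/h$ in case (2). By compactness, \eqref{Decay} holds on all of $[-T,T]$, with $c$ depending on $T$. Use the CLT for $|t|\leq B/\sqrt n$ and \eqref{Decay} elsewhere, and then let $B\to\infty$. We get
\begin{equation}\label{L1}
\sqrt n\int_{-T}^T\big|\bE e^{\mathrm it(S-a_n)}-e^{-n\Sig^2t^2/2}\big|\,dt\to0.
\end{equation}
In the situation of Remark \ref{RemA3}, we use \eqref{Decay} only near $0$, and \eqref{L1} holds as well.

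In the lattice case, the theorem follows from \eqref{L1} and the formula
\[
\ka(S=z)=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\bE e^{\mathrm it(S-z)}dt.
\]
In the aperiodic case, Fourier inversion and \eqref{L1} give the assertion for continuous integrable $g$ whose Fourier transform has compact support. Each $g$ in the statement lies between two such functions whose integrals are arbitrarily close (see \cite[Section 10.2]{Br} for this standard reduction). This completes the proof.
\end{proof}

\subsection{On the verification of Assumption \ref{AssMom}}\label{SecVer}
Here we use only Assumption \ref{AssAp}, the bound \eqref{Dens} and the distortion estimates preceding it. Let $N$ be such that every integer which is at least $N$ is a sum of numbers $t_i$. Put $\eta_0=e^{-K_0}/4$ and $b(s)=\bbP(D_s>\eta_0)$.

\begin{lemma}\label{IIDlemma}
In the setting of Proposition \ref{VerProp}(i), with $R\in L^1$, there is a reachable set such that $\rho\in L^p$ whenever $p\geq2$ and $\sum_ss^{p-2}b(s)<\infty$.
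\end{lemma}
\begin{proof}
Choose $L\geq1$ with $b(L)\leq1/8$. Then choose $\del\in(0,1)$ so that the condition
\begin{equation}\label{Local}
m_{-k}(R_{-k}=t_i)\geq\del\quad\text{whenever }t_i\leq k\leq N+L
\end{equation}
fails with probability at most $1/8$. Let $\Om_*$ be the set where \eqref{Local} holds and $D_L(\sig^{-N}\om)\leq2\eta_0$. Then $\bbP(\Om_*)\geq3/4$.

Let $\om\in\Om_*$, and start an orbit with law $m_{-k}$, where $k\geq N$. By \eqref{Dens}, with probability at least $1/2$ it is below floor $L$ at time $-N$, and so it visits the base during $(-N-L,-N]$. At the first such visit, write the time remaining until $0$ as a sum of numbers $t_i$. By \eqref{Local}, these are the next return times with conditional probability at least $(\del e^{-K_0})^{N+L}$. Thus $\Om_*$ is reachable.

For $s\geq L$, let $E_{j,s}$ be the event that $(D_L-D_s)(\sig^{j-N}\om)>\eta_0$ or that \eqref{Local} fails at $\sig^j\om$. It has probability at most $1/2$, and it depends only on the coordinates in $[j-N-s,j)$. The event $E'_{j,s}=\{D_s(\sig^{j-N}\om)>\eta_0\}$ has probability $b(s)$, and it depends only on the coordinates before $j$. If $j$ is not good, one of these two events occurs.

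For large $n$ and $1\leq i\leq I=\lfloor n^{1/3}\rfloor$, put $s_i=\lfloor n/(4i^2)\rfloor$, $j_1=n$ and $j_{i+1}=j_i-N-s_i$. Then $s_i\geq L$ and $j_i\geq1$. For each $i$, the events $E_{j_1,s_1},\dots,E_{j_{i-1},s_{i-1}},E'_{j_i,s_i}$ are independent. Considering the first $i$ for which $E_{j_i,s_i}$ fails, if there is one, we get
\[
\int(\rho-n)_+\,d\bbP=\bbP(\rho_0>n)\leq2^{-I}+\sum_{i=1}^I2^{1-i}b(s_i).
\]
The equality comes from decomposing according to the last good time which is at most $0$. Multiply by $n^{p-2}$ and sum over $n$. Since
\[
\sum_nn^{p-2}b(\lfloor n/(4i^2)\rfloor)\leq Ci^{2p-2}\Big(1+\sum_ss^{p-2}b(s)\Big),
\]
the result is finite. Hence $\rho\in L^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{VerProp}]
(i) By Markov's inequality, $b(s)\leq\eta_0^{-1}\iint(R_\om-s)_+\,dm_\om d\bbP$. So $R\in L^p$ implies $\sum_ss^{p-2}b(s)<\infty$, and Lemma \ref{IIDlemma} applies.

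(ii) Suppose that $D_0\leq\bar D$ and $m_\om(R_\om=t_i)\geq\del$. Put $j=-N-t_1$, and let $\ve_k=e^{K_0}m_k(R_k>j-k)$ for $k<j$. Then $\sum_{k<j}\ve_k\leq B:=e^{K_0}\bar D$.

Start an orbit in the base, with the reference measure, at any time which is at most $j$. At each of its visits to the base at a time $k<j$ we impose one requirement. If $\ve_k\leq\frac12$, we require the next return to occur by time $j$. This has conditional probability at least $1-\ve_k\geq e^{-2\ve_k}$. At the other times $k$, of which there are at most $2B$, we require the next return time to be $t_1$. This has conditional probability at least $\del e^{-K_0}$.

All requirements are met with probability at least $e^{-2B}(\del e^{-K_0})^{2B}$, and then the orbit visits the base during $[j,j+t_1)$. From there it reaches the base at time $0$ through return times $t_i$ with conditional probability at least $(\del e^{-K_0})^{N+t_1}$. So \eqref{Reach} holds for $\Om_*=\Om$, with $N+t_1$ in place of $N$, and $\rho=1$.
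\end{proof}

\end{document}
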